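\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\newcommand{\ball}{\mathbb{B}_n}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Szeg\H{o}'s inequality for harmonic polynomials in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant and all extremals in the gradient inequality for harmonic
polynomials of given degree on the unit ball of $\mathbb{R}^n$, a problem solved by Szeg\H{o}
for $n=2,3$. We also obtain the sharp bound for radial derivatives of every order, and for all
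derivatives of order $k$ when the degree exceeds a threshold depending only on $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH_N$ be the set of real harmonic polynomials $u$ on $\mathbb{R}^n$, of degree at most $N$,
such that $|u|\leq 1$ on the closed unit ball $\ball$. Szeg\H{o} determined the largest possible
gradient of such a polynomial on $\ball$ for $n=2$ in 1928 and for $n=3$ in 1940
\cite{Sze28,Sze40}. Here we solve this problem for every dimension and every degree.

Throughout, $n\geq 3$, $N\geq 1$ and $e=(0,\dots,0,1)$. We denote by $T_N$ the Chebyshev
polynomial, $T_N(\cos\theta)=\cos N\theta$, and by $H_N$ the harmonic polynomial that equals
$T_N(x_n)$ on the sphere $\sph$.

\begin{theorem}\label{thm:grad}
Every $u\in\cH_N$ satisfies the sharp inequality
\begin{equation}\label{eqn:grad}
|\nabla u(x)|\leq \rho_N:=N+2\sum_{s=1}^{N-1}(N-s)\,w_s,\qquad x\in\ball,
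\end{equation}
where
\[
w_s:=\frac{(n-2)(n-4)\cdots(n-2s)}{n(n+2)\cdots(n+2s-2)}.
\]
For $N\geq2$, equality occurs exactly when $|x|=1$ and $u=\pm H_N\circ O$, where $O$ is an
orthogonal map with $Ox=e$.
\end{theorem}

\begin{remark}
For $n=4$ the constant is $2N-1$. For $n=3$ it is Szeg\H{o}'s constant
\[
2N\Bigl(1-\frac13+\frac15-\dots+\frac{(-1)^{N-1}}{2N-1}\Bigr)-\frac{1-(-1)^N}{2}.
\]
For fixed $n$ we have $\rho_N/N\to\sqrt\pi\,\Gamma(\frac n2)/\Gamma(\frac{n-1}2)$ as
$N\to\infty$, and for fixed $N$ we have $\rho_N\to N^2$ as $n\to\infty$.
\end{remark}

The same polynomial is extremal for higher derivatives. Put $p_N(r):=H_N(re)$. The numbers
$p_N^{(k)}(1)$ are computed in Proposition \ref{prop:gf} below, and $p_N'(1)=\rho_N$.

\begin{theorem}\label{thm:higher}
Let $u\in\cH_N$.
\begin{enumerate}
\item[(i)] For all $k\geq0$, $\zeta\in\sph$ and $r\geq1$,
\[
\Bigl|\frac{d^k}{dr^k}u(r\zeta)\Bigr|\leq p_N^{(k)}(r).
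\]
\item[(ii)] For each $k\geq2$ there is a number $N_k$, independent of $n$, such that if
$N\geq N_k$, then
\begin{equation}\label{eqn:markov}
|\partial_\ell^k u(x)|\leq p_N^{(k)}(1),\qquad x\in\ball,\quad \ell\in\sph.
\end{equation}
\end{enumerate}
Both bounds are attained by $H_N$.
\end{theorem}

These results connect two known theorems, which correspond to $n=2$ and to the limit
$n\to\infty$.

\begin{thma}[\cite{Sze28}]
A real harmonic polynomial in two variables, of degree at most $N$ and bounded by $1$ on the unit
disc, satisfies $|\nabla u|\leq N$ there.
\end{thma}

\begin{thmb}[\cite{Kel28} for $k=1$, \cite{MS02} in general]
A real polynomial $P$ of degree at most $N$, not necessarily harmonic and bounded by $1$ on
$\ball$, satisfies $|\partial_\ell^kP|\leq T_N^{(k)}(1)$ there for all $\ell\in\sph$.
\end{thmb}

In one variable, Theorem B is the inequality of the Markov brothers. For harmonic polynomials in
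$\mathbb{R}^n$, a bound $|\nabla u|\leq C_nN$ is known. We refer to the appendix of Decio and
Malinnikova \cite{DM22}, where it is extended to harmonic functions of bounded frequency.
Gradient bounds for axially symmetric harmonic polynomials were given by Marden \cite{Mar71}.
The growth outside the ball, which is the case $k=0$ of Theorem \ref{thm:higher}(i), was studied
for $n=2,3$ by Schaeffer and Szeg\H{o} \cite{SS41}. To our knowledge, the best constant in
\eqref{eqn:grad} had not been found for any $n\geq4$.

Theorem \ref{thm:grad} shows in particular that the gradient and the normal derivative have the
same best constant. For bounded harmonic functions at an interior point, the corresponding
statement is Khavinson's conjecture, proved by Liu \cite{Liu21}. In that problem the constant for
each direction is the $L^1$ norm of an explicit kernel. That formula is lost once the degree is
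restricted.

For $k\geq2$ our result on non-radial derivatives is incomplete: finitely many degrees are left
out for each $k$, and we do not compute $N_k$. We expect the restriction to be unnecessary.

\begin{conj}
The inequality \eqref{eqn:markov} holds for all $n$, $N$ and $k$.
\end{conj}

\section{Outline of the proof}

We restrict $u$ to the great circles through $e$ and apply trigonometric interpolation. This
method, and the next lemma, go back to M. Riesz \cite{Rie14} and Szeg\H{o} \cite{Sze28,Sze40}.
Write $\hat t(m)$ for the Fourier coefficients of $t$, and put
\[
\theta_j:=\frac{j\pi}{N}\quad(0\leq j<2N),\qquad [W,t]:=2\,\widehat{Wt}(N).
\]

\begin{lemma}\label{lem:interp}
Let $t$ and $W$ be real trigonometric polynomials with $\deg t\leq N$ and $\deg W<2N$. For all
$\alpha\in\mathbb{R}$,
\[
\re\bigl(e^{iN\alpha}[W,t]\bigr)=\frac1{2N}\sum_j(-1)^j(Wt)(\alpha+\theta_j),\qquad
\widehat W(0)=\frac1{2N}\sum_jW(\alpha+\theta_j).
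\]
In particular, if $W\geq0$ and $|t|\leq1$, then $|[W,t]|\leq\widehat W(0)$.
\end{lemma}

\begin{proof}
The first sum retains only the frequencies of $Wt$ that are odd multiples of $N$, and
$\deg Wt<3N$. The second retains only the frequencies of $W$ that are multiples of $2N$.
\end{proof}

Let
\[
F_l(\theta):=\sum_{|m|<l}(l-|m|)e^{im\theta}=\frac{1-\cos l\theta}{1-\cos\theta}
\]
be the Fej\'er kernel. For $0\leq s<N$ we have
\begin{equation}\label{eqn:Z}
Z_s(t):=[F_{N-s},t]=2\sum_{m>s}(m-s)\hat t(m),\qquad [F_{2N},t]=2\bigl(Nt(0)-it'(0)\bigr).
\end{equation}
So for real $t$ with $|t|\leq1$, the lemma gives the classical inequalities
\begin{equation}\label{eqn:BS}
|Z_s(t)|\leq N-s,\qquad N^2t(0)^2+t'(0)^2\leq N^2.
\end{equation}

The first task is to find the second differences of the sequence $m\mapsto p_m^{(k)}(1)$, where
$p_0=1$. We set $\lambda:=\frac{n-2}2$ and $(a)_k:=a(a+1)\cdots(a+k-1)$.

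\begin{proposition}\label{prop:gf}
For $k\geq1$ we have $p_m^{(k)}(1)=\sum_{0\leq s<m}(m-s)\,b_{k,s}$, where
\begin{equation}\label{eqn:gf}
\sum_{s=0}^\infty b_{k,s}z^s=k!\,\frac{z^{k-1}(1+z)}{(1-z)^{k-1}}\,G_{k,\lambda}(z)
\end{equation}
and
\begin{align}\label{eqn:G}
G_{k,\lambda}(z)&:=\frac{(2\lambda)_k}{2\,(k-1)!}\int_0^1\tau^{k-1}
\bigl[(1-\tau)(1+z\tau)\bigr]^{\lambda-1}d\tau\\
&=\frac{(2\lambda)_k}{2\,(\lambda)_k}\,{}_2F_1(1-\lambda,k;k+\lambda;-z).\notag
\end{align}
In particular $b_{1,0}=1$ and $b_{1,s}=2w_s$ for $s\geq1$, so that $p_N'(1)=\rho_N$.
\end{proposition}

Let $u$ be a real harmonic polynomial of degree at most $N$. For $\xi$ in the unit sphere
$\mathbb{S}^{n-2}$ of $e^\perp$, put
\[
t_\xi(\theta):=u(e\cos\theta+\xi\sin\theta),\qquad f:=\E\,t_\xi,
\]
where $\E$ is the mean over $\xi$. Then $f$ is an even trigonometric polynomial. The average of
$u$ over the orthogonal maps fixing $e$ is harmonic, has boundary values $f$, and agrees with $u$
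on the axis. Hence $u(re)=\hat f(0)+2\sum_{m\geq1}\hat f(m)p_m(r)$. Define
\[
K_0:=\frac{F_{2N}}{2N},\qquad K_k:=\sum_{s=0}^{N-1}b_{k,s}F_{N-s}\quad(k\geq1).
\]
Proposition \ref{prop:gf}, \eqref{eqn:Z} and Lemma \ref{lem:interp} give, for all $k\geq0$,
\begin{equation}\label{eqn:rep}
\partial_e^ku(e)=[K_k,f]=\frac1{2N}\sum_j(-1)^jK_k(\theta_j)f(\theta_j).
\end{equation}
For $u=H_N$ we have $f(\theta_j)=(-1)^j$. Therefore
\begin{equation}\label{eqn:defect}
p_N^{(k)}(1)-\partial_e^ku(e)=\frac1{2N}\sum_jK_k(\theta_j)\,\delta_j,\qquad
\delta_j:=1-(-1)^jf(\theta_j),
\end{equation}
and $\delta_j\geq0$ when $u\in\cH_N$. The next proposition collects what we need about these
kernels.

\begin{proposition}\label{prop:kernel}
\begin{enumerate}
\item[(i)] We have $K_k(\theta_j)\geq0$ for all $k\geq0$ and all $j$, and
$K_1(\theta_j)\geq\frac34F_N(\theta_j)$ for odd $j$. If $k\geq2$, then $b_{k,s}\geq0$ for all $s$.
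\item[(ii)] Let $N\geq2$ and $\kappa:=K_1(0)/(2N)$. Then
\[
\rho_N>N,\qquad \kappa\geq\frac{N^4}{\rho_N^3},\qquad
\kappa+\frac{3N}{8(n-1)}>\frac{N^2}{\rho_N}.
\]
\item[(iii)] Let $k\geq1$, $N\geq2k$ and $|\theta|\leq\pi$. Put $\mu:=\min(N,\sqrt n)$ and
$\omega(\theta):=\min(N^2,\theta^{-2})$. There are $c,C>0$, depending only on $k$, such that
\begin{align*}
K_k(\theta)&\leq CN^{k-1}\mu^k\omega(\theta),\\
K_k(\theta)&\geq cN^{k-1}\mu^k\omega(\theta)\qquad\text{if $k\geq2$ or $\theta=0$}.
\end{align*}
\end{enumerate}
\end{proposition}

We first deduce Theorems \ref{thm:higher}(i) and \ref{thm:grad} from these two propositions.

\begin{proof}[Proof of Theorem \ref{thm:higher}(i)]
We may take $\zeta=e$. By \eqref{eqn:defect} for $\pm u$ and Proposition \ref{prop:kernel}(i),
$|\partial_e^ku(e)|\leq p_N^{(k)}(1)$ for every $k\geq0$. Now expand $u(re)$ and $p_N(r)$ in
powers of $r-1$.
\end{proof}

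\begin{proof}[Proof of Theorem \ref{thm:grad}]
The case $N=1$ is trivial, so let $N\geq2$. By the maximum principle for $\partial_\ell u$ and a
rotation, it is enough to prove \eqref{eqn:grad} at $x=e$. We may assume $\partial_eu(e)\geq0$.
Define $v$ by
\[
|\nabla u(e)|^2=\bigl(\partial_eu(e)\bigr)^2+N^2v.
\]
Then $\max_\xi t_\xi'(0)^2=N^2v$ and $\E\,t_\xi'(0)^2=N^2v/(n-1)$. We show that a positive $v$
lowers the normal derivative in two ways.

First, $t_\xi(0)=u(e)$ for every $\xi$. So \eqref{eqn:BS}, applied on the circle where
$|t_\xi'(0)|$ is largest, gives $v\leq1$ and
\[
\delta_0\geq\psi(v),\qquad\text{where }\psi(v):=1-\sqrt{1-v}.
\]
Second, let $W:=F_N-\frac14F_{2N}=\frac12(1-\cos N\theta)F_N\geq0$. Then $\widehat W(0)=N/2$,
and $\im[W,t_\xi]=-t_\xi'(0)/2$ by \eqref{eqn:Z}. Also $W(\theta_j)$ is $F_N(\theta_j)$ for odd
$j$ and $0$ for even $j$. By Lemma \ref{lem:interp},
\begin{align*}
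\frac1{2N}\sum_{j\text{ odd}}F_N(\theta_j)\bigl(1+t_\xi(\theta_j)\bigr)
&=\frac N2-\re[W,t_\xi]\\
&\geq\frac N2-\frac12\sqrt{N^2-t_\xi'(0)^2}\geq\frac{t_\xi'(0)^2}{4N}.
\end{align*}
Average this over $\xi$. From \eqref{eqn:defect} and Proposition \ref{prop:kernel}(i) we obtain
\begin{equation}\label{eqn:loss}
\rho_N-\partial_eu(e)\geq\kappa\,\psi(v)+\frac{3N}{8(n-1)}\cdot\frac v2.
\end{equation}
The Taylor series $\psi(v)=\frac v2+\frac{v^2}8+\cdots$ has positive coefficients and converges
on $[0,1]$. Comparing coefficients by means of Proposition \ref{prop:kernel}(ii), we see that the
right side of \eqref{eqn:loss} is at least $\rho_N\psi(N^2v/\rho_N^2)$, and is strictly larger if
$v>0$. Thus $\partial_eu(e)\leq(\rho_N^2-N^2v)^{1/2}$, which is \eqref{eqn:grad}.

Since $p_N'(1)=\rho_N$, the stated polynomials give equality. Conversely, equality at an interior
point would force $\partial_\ell u\equiv\rho_N>1$ for some $\ell\in\sph$, contradicting
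$|u|\leq1$. Equality at $e$ forces $v=0$ and $\partial_eu(e)=\rho_N$. Then \eqref{eqn:defect}
gives $\delta_j=0$ for $j=0$ and for all odd $j$. So for every $\xi$ we have $t_\xi(0)=1$, and the
nonnegative polynomial $1+t_\xi$ vanishes at the $N$ double zeros of $1+\cos N\theta$. Hence
$t_\xi(\theta)=\cos N\theta$ and $u=H_N$.
\end{proof}

For Theorem \ref{thm:higher}(ii) we treat large and bounded dimensions by different arguments.

\begin{proposition}\label{prop:large}
For each $k\geq2$ there is $n_k$ such that \eqref{eqn:markov} holds for all $u\in\cH_N$ whenever
$n\geq n_k$ and $N\geq n_k$.
\end{proposition}

\begin{proposition}\label{prop:fixed}
For each $k\geq2$ and $n\geq3$ there is $N(n,k)$ such that \eqref{eqn:markov} holds for all
$u\in\cH_N$ whenever $N\geq N(n,k)$.
\end{proposition}

Theorem \ref{thm:higher}(ii) follows, with $N_k$ the largest of $n_k$ and the numbers $N(n,k)$,
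$3\leq n<n_k$. The remaining four sections contain the proofs of the four propositions.

\section{Proof of Proposition \ref{prop:gf}}

We sum a Gegenbauer expansion to a single hypergeometric function. A computation of this type, for
a second derivative in place of a second difference, appears in \cite{Liu22}.

\subsection*{Step 1}
For $g\in C[-1,1]$ and $|r|<1$, let $V_\lambda g(r)$ be the Poisson integral of $g(x_n)$ at $re$.
Thus $V_\lambda T_m=p_m$. Let $C_m^\lambda$ be the Gegenbauer polynomials and
$P_m^\lambda:=C_m^\lambda/C_m^\lambda(1)$. Then $V_\lambda P_m^\lambda(r)=r^m$. So $V_\lambda$
maps
\[
(1-2xy+y^2)^{-\lambda}=\sum_{m\geq0}C_m^\lambda(x)y^m,\qquad |y|<1,
\]
to $(1-ry)^{-2\lambda}$. Applying $1+\lambda^{-1}y\,\partial_y$, we get
\begin{equation}\label{eqn:Vpoisson}
V_\lambda\Bigl[\frac{1-y^2}{(1-2xy+y^2)^{\lambda+1}}\Bigr](r)=\frac{1+ry}{(1-ry)^{2\lambda+1}}.
\end{equation}
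For $0<z<1$ and $|x|\leq1$, the function
\[
\sigma(s):=\frac{(1-s)(1-z^2s)}{1-2xzs+z^2s^2}=1-\frac{s\,(1-2xz+z^2)}{1-2xzs+z^2s^2}
\]
satisfies $\sigma(0)=1$ and $\sigma(1)=0$. The identity $-\int_0^1(\sigma^\lambda)'ds=1$ reads
\[
\frac1{1-2xz+z^2}=\lambda\int_0^1\bigl[(1-s)(1-z^2s)\bigr]^{\lambda-1}
\frac{1-z^2s^2}{(1-2xzs+z^2s^2)^{\lambda+1}}\,ds.
\]
After multiplication by $1-z^2$ the left side becomes $1+2\sum_{m\geq1}T_m(x)z^m$. Hence, by
\eqref{eqn:Vpoisson},
\begin{equation}\label{eqn:pgf}
1+2\sum_{m\geq1}p_m(r)z^m=\lambda(1-z^2)\int_0^1
\frac{\bigl[(1-s)(1-z^2s)\bigr]^{\lambda-1}(1+rzs)}{(1-rzs)^{2\lambda+1}}\,ds.
\end{equation}
The right side is holomorphic for $|z|<\frac12$, $|r|<2$. So \eqref{eqn:pgf} holds there, and it
may be differentiated termwise at $r=1$.

\subsection*{Step 2}
Let $0<z<\frac12$. Substitute $s=\tau/(1-z+z\tau)$, and write $Q:=(1-\tau)(1+z\tau)$ and
$y:=z\tau/(1-z)$. The right side of \eqref{eqn:pgf} becomes
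\[
\lambda(1+z)\int_0^1Q^{\lambda-1}\frac{1+(r+1)y}{(1-(r-1)y)^{2\lambda+1}}\,d\tau.
\]
The $k$th derivative of the fraction at $r=1$ is
\[
2(2\lambda+1)_{k-1}\,y^k\bigl[\lambda+k+(2\lambda+k)y\bigr]
=\frac{2(2\lambda+1)_{k-1}\,z^k}{(1-z)^{k+1}}\,\tau^kJ,
\]
where $J:=(\lambda+k)(1-z)+(2\lambda+k)z\tau$. Moreover,
\[
\partial_\tau(\tau^kQ^\lambda)=Q^{\lambda-1}(k\tau^{k-1}-\tau^kJ),
\]
and $\tau^kQ^\lambda$ vanishes at $\tau=0$ and $\tau=1$. It follows that
\[
\sum_{m\geq1}p_m^{(k)}(1)z^m=\frac{k\,(2\lambda)_k}2\,\frac{z^k(1+z)}{(1-z)^{k+1}}
\int_0^1\tau^{k-1}Q^{\lambda-1}d\tau.
\]
Since $z^{s+1}(1-z)^{-2}=\sum_{m>s}(m-s)z^m$, this proves \eqref{eqn:gf}. The second expression in
\eqref{eqn:G} is Euler's integral formula. It shows that $G_{k,\lambda}(z)=\sum_lh_lz^l$ with
\begin{equation}\label{eqn:h}
h_0=\frac{(2\lambda)_k}{2(\lambda)_k}\in[1,2^{k-1}],\qquad
h_l=\frac{k+l-1}{l}\cdot\frac{\lambda-l}{\lambda+k+l-1}\,h_{l-1}.
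\end{equation}
For $k=1$ this gives $b_{1,0}=1$ and
$b_{1,s}=h_s+h_{s-1}=\frac{2\lambda}{\lambda+s}h_{s-1}=2w_s$. \qed

\section{Proof of Proposition \ref{prop:kernel}}

\subsection*{Step 1}
We prove (i) for $k\neq1$. Clearly $K_0\geq0$. For $k\geq1$, let $S_l:=h_0+\dots+h_l$,
$S_{-1}:=0$ and $L:=\lfloor\lambda\rfloor$. By \eqref{eqn:h}, $h_l\geq0$ for $l\leq L$. From $l=L$
on, the terms either vanish or alternate in sign, with
\begin{equation}\label{eqn:decay}
|h_l|\leq(1-\lambda/l)\,|h_{l-1}|,\qquad l>L.
\end{equation}
Therefore
\begin{equation}\label{eqn:S}
S_{L+1}>0,\qquad S_{L-1}\leq S_{L+1}\leq S_l\leq S_L\quad(l\geq L),
\end{equation}
and so $\inf_{l\geq0}S_l>0$. We can write \eqref{eqn:gf} as
\begin{equation}\label{eqn:bS}
\sum_sb_{k,s}z^s=k!\,z^{k-1}(1+z)(1-z)^{2-k}\sum_lS_lz^l.
\end{equation}
For $k\geq2$ this gives $b_{k,s}\geq0$, and hence $K_k\geq0$.

\subsection*{Step 2}
We prove (i) for $k=1$ and $j\neq0$. The node $j=0$ is covered by Step 3. We have
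\[
(1-\cos\theta_j)K_1(\theta_j)=1-(-1)^j+2\sum_{s=1}^{N-1}w_s\bigl(1-(-1)^j\cos s\theta_j\bigr),
\]
and $(1-\cos\theta_j)F_N(\theta_j)=2$ for odd $j$. So it suffices to show that
\begin{equation}\label{eqn:twoclaims}
\sum_{s:\,w_s<0}|w_s|\leq\frac18,\qquad
\sum_{s=1}^{N-1}w_s(1-\cos s\theta_j)\geq0\quad(j\text{ even}).
\end{equation}
If $n$ is even, all $w_s$ are nonnegative and both claims are clear.

If $n=3$, then
\[
w_s=\frac{(-1)^{s-1}}{4s^2-1}=\frac12\int_0^1(-x^2)^{s-1}(1-x^2)\,dx.
\]
The first sum in \eqref{eqn:twoclaims} is $\sum_{l\geq1}(16l^2-1)^{-1}\leq\pi^2/90<\frac18$. For
even $j$ we have $e^{iN\theta_j}=1$, so that for $0<\eta<1$
\[
\sum_{s=1}^{N-1}(-\eta)^{s-1}(1-\cos s\theta_j)
=\frac{1-(-\eta)^N}{\eta}\Bigl(\re\frac1{1+\eta e^{i\theta_j}}-\frac1{1+\eta}\Bigr)\geq0.
\]
Taking $\eta=x^2$ and integrating gives the second claim.

Finally, let $n=2M+1$ with $M\geq2$. Then $w_1>\dots>w_M>0$ and
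$w_{M+1}=-w_{M-1}/(16M^2-1)$. For $s\geq M+2$,
\[
\Bigl|\frac{w_s}{w_{s-1}}\Bigr|=\frac{2s-n}{2s+n-2}\leq\frac{2s-5}{2s+3}
\leq\Bigl(\frac{s-1}s\Bigr)^4,
\]
because $(2s+3)(s-1)^4-(2s-5)s^4=10s^2-10s+3>0$. Hence
\[
\sum_{s>M}s^2|w_s|\leq(M+1)^4|w_{M+1}|\sum_{s>M}\frac1{s^2}
\leq\frac{(M+1)^4}{M(16M^2-1)}\,w_{M-1}\leq w_1.
\]
In the last step, the fraction is $81/126$ if $M=2$, while for $M\geq3$ we use
$w_{M-1}=\frac3{4M-3}w_{M-2}\leq w_1/M$. Negative terms occur only for $s>M\geq2$, so the first
sum in \eqref{eqn:twoclaims} is at most $w_1/9<\frac18$. The second claim follows from
$1-\cos s\theta\leq s^2(1-\cos\theta)$.

\subsection*{Step 3}
We prove (ii). If $n\geq4$, then $w_1=\frac{n-2}n\geq\frac12$ and
$\sum_{2\leq s<m}(m-s)w_s\geq0$, since each negative term is preceded by a positive term of larger
modulus. If $n=3$, the same holds for the sum over $3\leq s<m$, and $w_1=\frac13$,
$w_2=-\frac1{15}$. Thus, for all $m\geq1$,
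\[
\rho_m\geq2m-1\quad(n\geq4),\qquad \rho_m\geq\frac{3m-1}2\quad(n=3).
\]
Also
\begin{equation}\label{eqn:K10}
2N\kappa=K_1(0)=\sum_{s<N}(N-s)^2b_{1,s}=\rho_N+2\sum_{m=1}^{N-1}\rho_m.
\end{equation}
Since $\rho_m\geq m$, we get $\kappa\geq N/2$ for all $N\geq1$, which completes (i).

Now let $N\geq2$. As $\rho_2=4(n-1)/n\geq\frac83$, we have $\rho_N\geq\frac43N$ in all cases.
Hence $N^4/\rho_N^3\leq\frac{27}{64}N\leq\kappa$. Put $B:=\kappa+\frac{3N}{8(n-1)}$. We check that
$B\rho_N>N^2$.
\begin{itemize}
\item If $N=2$, then $\kappa=\frac{3n-2}{2n}$ and $B\rho_2=6-\frac7n+\frac4{n^2}>4$ for $n\geq3$.
\item If $N\geq3$ and $n\geq4$, then $\kappa\geq N-1$ by \eqref{eqn:K10}, and
$(N-1)(2N-1)>N^2$.
\item If $N\geq3$ and $n=3$, then $\kappa\geq\frac34N-\frac12$ by \eqref{eqn:K10}, and so
$B\geq\frac{15}{16}N-\frac12>\frac34N\geq N^2/\rho_N$.
\end{itemize}

\subsection*{Step 4}
We prove (iii). All constants in this step depend only on $k$. We claim that
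\begin{equation}\label{eqn:Sasymp}
S_l\asymp\min(l+1,\sqrt n)^k,\qquad l\geq0.
\end{equation}
By \eqref{eqn:h},
\[
h_l=h_0\binom{k+l-1}{l}\prod_{a=1}^l\frac{\lambda-a}{\lambda+k+a-1}.
\]
For $l\leq L$ this is at most $C(l+1)^{k-1}e^{-l^2/(2\lambda)}$. Together with \eqref{eqn:S}, this
gives the upper bound. If $\lambda$ is large and $l\leq\sqrt\lambda\leq L-1$, each factor of the
product is at least $1-(2\sqrt\lambda+k)/\lambda$, so $h_l\geq c(l+1)^{k-1}$. With \eqref{eqn:S}
this gives the lower bound for large $n$. For the finitely many remaining $n$ it follows from
$\inf_{l\geq0}S_l>0$.

For $k\geq2$, \eqref{eqn:bS} and \eqref{eqn:Sasymp} show that $b_{k,s}=0$ for $s<k-1$ and
\begin{equation}\label{eqn:basymp}
b_{k,s}\asymp s^{k-2}\min(s,\sqrt n)^k,\qquad s\geq k-1.
\end{equation}
For $k=1$ we have $\sum_{s\leq l}b_{1,s}=S_l+S_{l-1}$. By \eqref{eqn:twoclaims}, the sum of the
absolute values exceeds this by at most $\frac12$. So $\sum_{s<N}|b_{k,s}|\leq CN^{k-1}\mu^k$ for
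every $k\geq1$. Since $F_l\leq\pi^2\omega$ for $l\leq N$, the upper bound for $K_k$ follows.

For the lower bound with $k=1$, we have
$\rho_m=\sum_{l<m}(S_l+S_{l-1})\geq cm\min(m,\sqrt n)$. Then \eqref{eqn:K10} gives
$K_1(0)\geq cN^2\mu$.

For $k\geq2$, let $m:=\lfloor N/2\rfloor$. By \eqref{eqn:basymp},
$K_k\geq cN^{k-2}\mu^k\sum_{l=1}^mF_l$. If $m|\theta|\leq\pi$, then $F_l(\theta)\geq4l^2/\pi^2$
for $l\leq m$. If $m|\theta|\geq\pi$, then
\[
(1-\cos\theta)\sum_{l=1}^mF_l(\theta)=m+\frac12-\frac{\sin(m+\frac12)\theta}{2\sin(\theta/2)}
\geq m-\frac{\pi}{2|\theta|}\geq\frac m2.
\]
In both cases $\sum_{l=1}^mF_l(\theta)\geq cN\omega(\theta)$, as required. \qed

\section{Proof of Proposition \ref{prop:large}}

Let $N\geq2k$ and $u\in\cH_N$. Let $\cR:=x\cdot\nabla$, and for a polynomial $P$ put
\[
\|P\|_a:=\max_{x,\ell\in\sph}|\partial_\ell^aP(x)|.
\]
By the maximum principle, it suffices to show that $\|u\|_k\leq p_N^{(k)}(1)$.

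\subsection*{Step 1}
We reduce the problem to radial operators. Let $g$ be a real polynomial of degree at most $m$,
where $m\geq1$. For $x\in\sph$ write
\[
\nabla g=\bigl(mg\,x+\nabla_Tg\bigr)+\bigl((\cR-m)g\bigr)x,
\]
where $\nabla_T$ is the tangential gradient. By \eqref{eqn:BS} on great circles, with $m$ in place
of $N$, the first term has length at most $m\|g\|_0$. (For homogeneous $g$ this is Kellogg's
inequality \cite{Kel28}.) Take $g=\partial_\ell^aP$ and $m=N-a$, where $\deg P\leq N$ and $a<k$.
Since $(\cR-m)g=\partial_\ell^a(\cR-N)P$, we get
\[
\|P\|_{a+1}\leq(N-a)\|P\|_a+\|(\cR-N)P\|_a.
\]
Iteration gives
\begin{equation}\label{eqn:iterate}
\|u\|_k\leq\sum_{l=0}^kq_l\,\|(\cR-N)^lu\|_0,\qquad\text{where }
\sum_{l=0}^kq_lX^l=\prod_{a=0}^{k-1}(X+N-a).
\end{equation}

\subsection*{Step 2}
We show that $H_N$ is extremal for every term of \eqref{eqn:iterate}. For $l\leq k$ write
\[
(\cR-N)^l=\sum_{a=0}^lq_{l,a}\,\cR(\cR-1)\cdots(\cR-a+1).
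\]
Here $q_{l,l}=1$ and $|q_{l,a}|\leq CN^{l-a}$, where $C$ denotes constants depending only on $k$.
The product $\cR(\cR-1)\cdots(\cR-a+1)u$ equals $\partial_e^au$ at the point $e$. So by
\eqref{eqn:rep},
\begin{equation}\label{eqn:repW}
(\cR-N)^lu(e)=\frac1{2N}\sum_j(-1)^jW_l(\theta_j)f(\theta_j),\qquad
W_l:=\sum_{a=0}^lq_{l,a}K_a.
\end{equation}
Proposition \ref{prop:kernel}(i) and (iii) give
\[
0\leq K_a(\theta_j)\leq\frac C{N\mu}K_{a+1}(\theta_j),\qquad0\leq a<k.
\]
For $a=0$ we use here that $K_0(0)=2N$ and that $K_0$ vanishes at the other nodes. Hence
$W_l(\theta_j)\geq(1-C/\mu)K_l(\theta_j)\geq0$ as soon as $\mu=\min(N,\sqrt n)$ exceeds a constant
depending only on $k$. In that case \eqref{eqn:repW}, applied to all rotations of $u$ and to
$H_N$, yields
\[
\|(\cR-N)^lu\|_0\leq\frac1{2N}\sum_jW_l(\theta_j)=(\cR-N)^lH_N(e).
\]
As $q_l\geq0$, \eqref{eqn:iterate} now gives
$\|u\|_k\leq\cR(\cR-1)\cdots(\cR-k+1)H_N(e)=p_N^{(k)}(1)$. \qed

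\section{Proof of Proposition \ref{prop:fixed}}

Fix $n\geq3$ and $k\geq2$. Constants may now depend on both. Let $N\geq2k$ and $u\in\cH_N$. By the
maximum principle and a rotation, it suffices to prove \eqref{eqn:markov} at $x=e$. We may assume
that $X:=\partial_e^ku(e)\geq0$. Put $A:=p_N^{(k)}(1)$, so that $X\leq A$ by Theorem
\ref{thm:higher}(i).

\subsection*{Step 1}
We separate variables. Write $x=(x',x_n)$. Let $Y$ run through a real basis of spherical harmonics
on $\mathbb{S}^{n-2}$, orthonormal with respect to $\E$ and containing $1$. We regard $Y$ as a
homogeneous polynomial in $x'$ and denote its degree by $d=d(Y)$. The polynomials
\[
Y(x')\,|x|^mP_m^{\lambda+d}(x_n/|x|),\qquad m\geq0,
\]
form a basis of the harmonic polynomials, orthogonal on $\sph$ (see \cite[Section 1.5]{DX13}).
Let $c_{Y,m}$ be the coefficients of $u$ in this basis, and put
\[
g_Y:=\sum_mc_{Y,m}P_m^{\lambda+d},\qquad
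\varphi_Y(r):=\sum_mc_{Y,m}r^m=V_{\lambda+d}\,g_Y(r).
\]
Then
\[
f_Y(\theta):=\E[Y(\xi)t_\xi(\theta)]=\sin^d\theta\;g_Y(\cos\theta),\qquad
\varphi_Y(r)=\lim_{\varepsilon\to0}\varepsilon^{-d}\,\E[Y(\xi)u(re+\varepsilon\xi)].
\]
The last formula shows that replacing $u$ by $u(e+\cdot)$ replaces $\varphi_Y(r)$ by
$\varphi_Y(1+r)$. So the homogeneous harmonic polynomial $P(\ell):=\partial_\ell^ku(e)$ has the
coefficients
\[
a_Y:=\frac{k!}{(k-d)!}\,\varphi_Y^{(k-d)}(1),\qquad d\leq k.
\]
Its squared norm in $L^2(\sph)$, suitably normalized, is $\sum_Y\nu_da_Y^2$, where
\[
\nu_d:=\int_{-1}^1P_{k-d}^{\lambda+d}(x)^2(1-x^2)^{\lambda+d-\frac12}dx
=\frac{2^{2\lambda+2d-1}\,\Gamma(\lambda+d+\frac12)^2\,(k-d)!}{(k+\lambda)\,\Gamma(k+d+2\lambda)}.
\]
The term $Y=1$ is $\nu_0P(e)^2=\nu_0X^2$. Expanding $P$ about the pole $\ell\in\sph$ instead of
$e$, we see that the squared norm is at least $\nu_0P(\ell)^2$. Hence
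\begin{equation}\label{eqn:XT}
|\partial_\ell^ku(e)|^2\leq X^2+\Theta^2,\qquad
\Theta:=\Bigl(\sum_{1\leq d(Y)\leq k}\frac{\nu_d}{\nu_0}\,a_Y^2\Bigr)^{1/2}.
\end{equation}

\subsection*{Step 2}
We show that there are real numbers $\beta_{d,s}$, independent of $u$ and $N$, with
$\beta_{0,s}=b_{k,s}$ and
\begin{equation}\label{eqn:aY}
a_Y=i^d\sum_{s<N}\beta_{d,s}Z_s(f_Y),\qquad
\beta_{d,s}\sim k(k-1)\,\sigma_d\,s^{k-2}\quad(s\to\infty),
\end{equation}
where
\[
\sigma_d:=\frac{\sqrt\pi\;\Gamma(\lambda+\frac{k+d+1}2)}
{\Gamma(\lambda+d+\frac12)\,\Gamma(\frac{k-d+1}2)}.
\]

If $d=k$, then $a_Y=k!\,g_Y(1)=f_Y^{(k)}(0)$. Since $f_Y$ has the parity of $k$, this equals
$2i^k\sum_{m>0}m^k\hat f_Y(m)$. So we take $\beta_{k,0}=1$ and
$\beta_{k,s}=(s+1)^k-2s^k+(s-1)^k$ for $s\geq1$. As $\sigma_k=1$, \eqref{eqn:aY} holds.

Let $d<k$. With $z=e^{-i\theta}$ we have the identity of rational functions
\[
g_Y\Bigl(\frac{z+z^{-1}}2\Bigr)=\Bigl(\frac{2iz}{1-z^2}\Bigr)^d\sum_m\hat f_Y(m)z^{-m}.
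\]
Multiply by $\sum_m(V_{\lambda+d}T_m)^{(k-d)}(1)\,z^m$, and take twice the constant term of the
Laurent expansion at $z=0$. On the left we get $\varphi_Y^{(k-d)}(1)$. On the right we apply
Proposition \ref{prop:gf} in dimension $n+2d$. This gives the formula for $a_Y$, with
\begin{equation}\label{eqn:beta}
\sum_s\beta_{d,s}z^s=\frac{k!\,2^dz^{k-1}}{(1-z)^{k-1}(1+z)^{d-1}}\,G_{k-d,\lambda+d}(z).
\end{equation}
By \eqref{eqn:decay} and the alternation of signs, the Taylor series of $G_{k-d,\lambda+d}$
converges at $z=1$. It converges absolutely if $d\geq1$, because then $\lambda+d>1$. By Abel's
theorem, \eqref{eqn:G} and the duplication formula,
\[
2G_{k-d,\lambda+d}(1)=\frac{(2\lambda+2d)_{k-d}}{(k-d-1)!}
\int_0^1\tau^{k-d-1}(1-\tau^2)^{\lambda+d-1}d\tau=\sigma_d.
\]
For $d=0$, the asymptotic formula follows from \eqref{eqn:bS} and $S_l\to\sigma_0/2$. For
$1\leq d<k$, the rational factor in \eqref{eqn:beta} has a pole of order $k-1$ at $1$ and at most
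a pole of order $k-2$ at $-1$. Its coefficients are therefore asymptotic to $2k(k-1)s^{k-2}$.
Convolving them with the absolutely summable coefficients of $G_{k-d,\lambda+d}$, we obtain
\eqref{eqn:aY} by dominated convergence.

\subsection*{Step 3}
We compare the terms $d\geq1$ with the radial term $d=0$. Let
$\gamma(x):=\Gamma(x+\frac12)/\Gamma(x)$. The duplication formula gives
\[
\nu_d\,\sigma_d^2=\frac\pi{k+\lambda}\,
\gamma\Bigl(\frac{k+1}2-\frac d2\Bigr)\,\gamma\Bigl(\lambda+\frac k2+\frac d2\Bigr).
\]
The function $\log\gamma$ is strictly concave, because $(\log\Gamma)''$ is strictly decreasing.
Also $\frac{k+1}2\leq\lambda+\frac k2$, because $n\geq3$. Hence
$\nu_d\sigma_d^2<\nu_0\sigma_0^2$ for $1\leq d\leq k$. By \eqref{eqn:aY} there are $q<1$ and
$s_0$, depending only on $n$ and $k$, such that
\begin{equation}\label{eqn:gap}
\alpha_s:=\max_{1\leq d\leq k}\sqrt{\nu_d/\nu_0}\;|\beta_{d,s}|\leq q\,b_{k,s},\qquad s\geq s_0.
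\end{equation}

\subsection*{Step 4}
We show that $\Theta\leq D:=\sqrt{A^2-X^2}$ when $N$ is large. The numbers $X_s:=Z_s(f)$ are real,
and $|X_s|\leq N-s$. Put $y_s:=\sqrt{(N-s)^2-X_s^2}$. We have $Z_s(f_Y)=\E[Y(\xi)Z_s(t_\xi)]$ and
$|Z_s(t_\xi)|\leq N-s$. So Bessel's inequality gives
\[
\sum_{d(Y)\geq1}|Z_s(f_Y)|^2\leq y_s^2.
\]
By \eqref{eqn:aY}, Minkowski's inequality and \eqref{eqn:gap}, for $N>s_0$,
\begin{equation}\label{eqn:Theta}
\Theta\leq\sum_{s<N}\alpha_sy_s\leq q\sum_{s<N}b_{k,s}y_s+C\sum_{s<s_0}y_s.
\end{equation}
Recall that $b_{k,s}\geq0$ and $X=\sum_{s<N}b_{k,s}X_s$. Since
\[
\Bigl|\sum_{s<N}b_{k,s}(X_s+iy_s)\Bigr|\leq\sum_{s<N}b_{k,s}(N-s)=A,
\]
we have $\sum_{s<N}b_{k,s}y_s\leq D$.

It remains to bound the last sum in \eqref{eqn:Theta}. By Proposition \ref{prop:kernel},
\[
F_{N-s}\leq\pi^2\omega\leq CN^{1-k}K_k,\qquad A\geq\frac{K_k(0)}{2N}\geq cN^k.
\]
Using Lemma \ref{lem:interp}, then \eqref{eqn:defect}, and then $A-X\leq D^2/A$, we find
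\[
y_s^2\leq2N(N-s-X_s)=\sum_jF_{N-s}(\theta_j)\,\delta_j\leq CN^{2-k}(A-X)\leq CN^{2-2k}D^2.
\]
Thus $\Theta\leq(q+CN^{1-k})D$. As $q<1$ and $k\geq2$, this is at most $D$ for all $N$ beyond a
threshold depending only on $n$ and $k$. Then \eqref{eqn:XT} gives
$|\partial_\ell^ku(e)|\leq A$. \qed

\end{document}
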